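\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\PT}{\textup{\textsf{P}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\e}{\vec e_1}
\newcommand{\al}{\overline{\alpha}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\problemdef}[3]{\par\medskip
\begin{tabular}{p{0.1\textwidth}p{0.78\textwidth}}
\multicolumn{2}{l}{\textsc{#1}}\\
\textbf{Input:} & #2\\
\textbf{Decide:} & #3
\end{tabular}\par\medskip}

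\title[Integer points in translated and expanded triangles]
{On the number of integer points in\\ translated and expanded triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is \NP-complete to decide whether a triangle in the plane has a translate with at most $k$ integer points. This holds for triangles with half-integer vertices, for horizontal as well as arbitrary translations, and it carries over to integer tetrahedra. We deduce that the $k$-Frobenius problem is \NP-hard for three coins, and that the Ehrhart threshold problem is \NP-hard for triangles. Unless $\PT=\NP$, none of these dimensions can be lowered. We also show that Ehrhart quasi-polynomials of triangles have arbitrary fluctuations. These results prove four conjectures of Nguyen and Pak and disprove two others.
\end{abstract}

\maketitle

\section{Introduction}

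When the dimension is fixed, polynomial time suffices to find an integer point in a rational polytope~\cite{L}, and even to count all such points~\cite{B}. It is much harder to select from a family of polytopes the member with the fewest integer points. Nguyen and Pak~\cite{NP} showed that this is \NP-hard for the translates of one six-dimensional polytope with a bounded number of vertices, and obtained a similar result for expansions. They asked how far the dimension can be lowered, and whether simplices suffice.

We show that triangles in the plane suffice. The same construction determines the number of coins at which the $k$-Frobenius problem becomes hard. We then prove that, up to an additive constant, every finite integer sequence occurs as a run of consecutive values of the Ehrhart quasi-polynomial of a triangle.

\subsection{Translation of triangles}
Write $|X|$ for the number of integer points in a bounded set $X\subset\R^n$, and let $\e=(1,0,\dots,0)$. We study the following problem from \cite{EH,NP}, together with its unrestricted version.

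\problemdef{Polytope Translation}
{A rational polytope $P\subset\R^n$, a vector $\vec v\in\Q^n$, and $k\in\N$.}
{Is there $\lambda\in[0,1]$ with $|P+\lambda\vec v|\le k$?}

\problemdef{Free Translation}
{A rational polytope $P\subset\R^n$ and $k\in\N$.}
{Is there $\bx\in\R^n$ with $|P+\bx|\le k$?}

\noindent
To our knowledge, the strongest earlier hardness results are these two.

\begin{thm}[Eisenbrand--H\"ahnle \cite{EH}, Nguyen--Pak \cite{NP}]
It is \NP-hard to minimize $|P+\lambda\e|$ over $\lambda\in\R$, both for rational polygons with an unbounded number of vertices, and for rational polytopes in $\R^6$ with at most $64$ vertices.
\end{thm}

Our main result strengthens both statements.

\begin{thm}\label{t:main}
\textsc{Polytope Translation} is \NP-complete for triangles $T\subset\R^2$ with vertices in $\frac12\Z^2$ and $\vec v=\e$. In particular, minimizing $|T+\lambda\e|$ over $\lambda\in\R$ is \NP-hard.
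\end{thm}

Nguyen and Pak had conjectured that the problem for polygons with a fixed number of vertices is of intermediate complexity \cite[\S6.2]{NP}. Theorem~\ref{t:main} refutes this. Hardness does not depend on restricting the direction, and one more dimension removes the denominators:

\begin{thm}\label{t:free}
\textsc{Free Translation} is \NP-complete for triangles with vertices in $\frac12\Z^2$.
\end{thm}

\begin{thm}\label{t:int}
For every fixed $n\ge3$, both \textsc{Polytope Translation} with $\vec v=\e$ and \textsc{Free Translation} are \NP-complete for simplices in $\R^n$ with integer vertices.
\end{thm}

Theorem~\ref{t:int} proves Conjectures 6.1 and 6.2 of~\cite{NP}, and answers the question on integer polytopes in \cite[\S5]{NP}. The three theorems are sharp: both problems are trivial on the line, and both are in \PT\ for integer polygons with a fixed number of vertices (see Section~\ref{s:int}).

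The reduction in~\cite{NP} spends dimensions on multiplying linear functions, in order to encode a quartic polynomial. We reduce from \textsc{Subset Sum} instead, and store the input in the continued fraction of one slope. As the triangle slides, integer points enter through the edge with this slope according to a $\pm1$ walk, whose extreme points are indexed by subsets. A second edge tests a congruence, and the third edge is horizontal.

\subsection{Expansions of triangles}
The \emph{Ehrhart quasi-polynomial} of a rational polytope $P$ is $f_P(t)=|tP|$, $t\in\N$. For a vector $\al=(\alpha_1,\dots,\alpha_n)$ of positive integers with $\gcd 1$, called \emph{coins}, let
$$f_{\al}(t)=\#\{\bx\in\N^n:\ \al\cdot\bx=t\}.$$
The largest $t$ with $f_{\al}(t)<k$ is the \emph{$k$-Frobenius number}, and the largest $t$ with $f_P(t)<k$ is the \emph{Ehrhart threshold}. We state the corresponding problems in decision form.

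\problemdef{$k$-Frobenius Problem}
{Coins $\al\in\N^n$, and $k,t_0\in\N$.}
{Is there an integer $t\ge t_0$ with $f_{\al}(t)<k$?}

\problemdef{$k$-Ehrhart Threshold Problem ($k$-ETP)}
{A rational polytope $P\subset\R^n$, and $k,t_0\in\N$.}
{Is there an integer $t\ge t_0$ with $f_P(t)<k$?}

\noindent
Aliev, De Loera and Louveaux~\cite{ADL} solved both problems in polynomial time for fixed $n$ and $k$. For $k$ in the input, Nguyen and Pak proved that \textsc{$k$-ETP} is \NP-hard in $\R^6$ with $60$ vertices \cite[Thm.~1.4]{NP}. They conjectured hardness for simplices, and for the \textsc{$k$-Frobenius Problem}, for some fixed~$n$ \cite[Conj.~6.3, 6.4]{NP}. We prove both conjectures with the least possible~$n$.

\begin{thm}\label{t:frob}
The \textsc{$k$-Frobenius Problem} is \NP-complete for every fixed $n\ge3$. For $n=3$ this holds even for coins of the form $(a,a+1,c)$.
\end{thm}

\begin{thm}\label{t:etp}
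For every fixed $n\ge2$, \textsc{$k$-ETP} is \NP-complete for rational simplices in $\R^n$.
\end{thm}

For two coins $a,b$, the $k$-Frobenius number is $kab-a-b$, see~\cite{BR}. For $n=1$, \textsc{$k$-ETP} is an integer program in three variables.

\subsection{Fluctuations for triangles}
Theorem~1.5 of~\cite{NP} realizes sums of products of floor functions, on a given interval, by Ehrhart quasi-polynomials. The dimension there grows logarithmically with the number of summands. We show that in degree one a triangle always suffices.

\begin{thm}\label{t:fluct}
Let $h(t)=\sum_{i=1}^{\ell}\gamma_i\floor{\xi_it+\theta_i}$ with $\gamma_i\in\Z$ and $\xi_i,\theta_i\in\Q$, and let $R\in\N$. In polynomial time one can compute three coins $\al$, a rational triangle $Q\subset\R^2$, and numbers $t_0\in\N$, $K\in\Z$, such that
$$f_Q(t_0+t)=f_{\al}(t_0+t)=K+h(t)\qquad\text{for all integers } 0\le t<R.$$
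\end{thm}

\begin{cor}\label{c:univ}
For all $c_0,\dots,c_{\ell-1}\in\N$ one can compute in polynomial time a rational triangle $Q\subset\R^2$ and $t_0,K\in\N$ with $f_Q(t_0+i)=K+c_i$ for $0\le i<\ell$.
\end{cor}

\begin{proof}
Prepend a zero to the sequence, which will force $K\ge0$. As in~\cite{NP}, take $R=\ell$ and $h(t)=\sum_i c_i\bigl(\floor{(t-i)/\ell}-\floor{(t-i-1)/\ell}\bigr)$, so that $h(i)=c_i$.
\end{proof}

Corollary~1.6 of~\cite{NP} gives this conclusion in dimension $O(\log\ell)$ with $O(\ell)$ vertices. That dimension bound was conjectured to be sharp \cite[\S6.3]{NP}, and Corollary~\ref{c:univ} shows that it is not.

\subsection{Brief historical overview}
Kannan~\cite{K} gave polynomial algorithms, in fixed dimension, for finding a translate without integer points and for the classical Frobenius number. With an unbounded number of coins, the latter problem is \NP-hard~\cite{RA}, and in fact $\Sigma_2^{\PT}$-complete~\cite{Mat,Rot}. The question of minimizing the number of integer points is due to Eisenbrand and H\"ahnle~\cite{EH}. They encode an arithmetic progression by a pair of edges, and our congruence test is a one-edge relative of their gadget. Continued fractions with prescribed convergents were used for hardness proofs in fixed dimension by Nguyen and Pak~\cite{NP2}.

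The sums $\sum_{i\le j}(-1)^{\floor{i\xi}}$ are known as \emph{deterministic random walks}~\cite{AK}. Boshernitzan and Ralston~\cite{BoR} characterized the $\xi$ for which the walk is nonnegative. For such irrational $\xi$, Bruin and Fokkink~\cite{BF} described the zeros of the walk by their Ostrowski digits. Parts (i) and (ii) of Lemma~\ref{l:walk} are a rational special case of these two results. We prove them directly, since we also need the visits to level one. The block decomposition in \S\ref{ss:fluct} goes back to Ostrowski~\cite{O}.

\subsection{Notations}
Let $\N=\{0,1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. All inputs are written in binary. For $y\in\Z$, the \emph{row} $y$ of a set $X\subset\R^2$ is $\{x:(x,y)\in X\}$. We often use the fact that for compact $X\subset\R^n$,
\begin{equation}\label{e:usc}
(X+\bx')\cap\Z^n\subseteq(X+\bx)\cap\Z^n\quad\text{for all $\bx'$ close enough to $\bx$.}
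\end{equation}
For rationals $\mu,\nu>0$ and an integer $N\ge1$, define the triangle
$$T(\mu,\nu,N)=\{(x,y):\ 0\le y\le N,\ -\mu y\le x\le\nu y\}.$$
For $\varepsilon>0$, call $\lambda$ \emph{$\varepsilon$-generic} for $T=T(\mu,\nu,N)$ if the numbers $\lambda-\mu y$ and $\lambda+\nu y$, for $y=0,\dots,N$, are all at distance at least $\varepsilon$ from $\Z$. In that case
\begin{equation}\label{e:rows}
|T+\lambda\e|=\sum_{y=0}^N\bigl(\floor{\lambda+\nu y}-\floor{\lambda-\mu y}\bigr).
\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{General setup}\label{ss:setup}
Both translation problems are in \NP\ for every fixed $n$. Indeed, let $P=\{\mathbf z:A\mathbf z\le\mathbf b\}$ with $A,\mathbf b$ integral. The integer points of $P+\bx$ are the integer solutions of $A\mathbf z\le\mathbf b+\floor{A\bx}$. The vector $\bx$ ranges over a rational segment or, by periodicity, over $[0,1]^n$. So $\floor{A\bx}$ is a certificate of polynomial size. Linear programming checks that it comes from an admissible $\bx$, and Barvinok's algorithm~\cite{B} counts the solutions.

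For hardness we use the following \NP-complete problem~\cite{GJ}, where $w(I)=\sum_{i\in I}w_i$.

\problemdef{Subset Sum}
{Positive integers $w_1,\dots,w_m$ and $\tau$.}
{Is there $I\subseteq[m]$ with $w(I)=\tau$?}

\noindent
Put $W_l=w_1+\dots+w_l$ and $W_0=0$. We may assume that
\begin{equation}\label{e:normal}
w_1=1,\qquad w_2\equiv\dots\equiv w_m\equiv\tau\equiv0\pmod 3,\qquad W_{m-1}<\tau.
\end{equation}
To arrange this, append a last weight larger than the sum of all others, and add it to the target. Then multiply all numbers by $3$, and prepend the weight $1$. None of these steps changes the number of solutions. By \eqref{e:normal} we have $W_l\ne\tau$ for all $l$. Therefore
$$M:=1+4W_m\prod_{l=0}^m|\tau-W_l|$$
is odd, is coprime to each $\tau-W_l$ (including $\tau$), and satisfies $M>2W_m+\tau$.

\subsection{The walk construction}\label{ss:walk}
For a primitive vector $\bx=(p,q)\in\N^2$, let $\omega(\bx)$ be the word $s_0s_1\cdots s_{q-1}$ with letters $s_i=(-1)^{\floor{ip/q}}$. It is empty if $q=0$. A bar over a word negates all its letters. The next lemma is the standard factorization of Christoffel words, written in terms of signs.

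\begin{lemma}\label{l:concat}
Let $\bx=(p,q)$ and $\bx'=(p',q')$ in $\N^2$ satisfy $p'q-pq'=1$. Then $\omega(\bx+\bx')$ equals $\omega(\bx)\,\omega(\bx')$ if $p$ is even, and $\omega(\bx)\,\overline{\omega(\bx')}$ if $p$ is odd.
\end{lemma}

\begin{proof}
Put $\xi=(p+p')/(q+q')$. For $0\le i<q$ and $0\le i'<q'$ we have
$$i\xi-\frac{ip}q=\frac{i}{q(q+q')}\in\Bigl[0,\frac1q\Bigr),\qquad
(q+i')\xi-p-\frac{i'p'}{q'}=\frac{q'-i'}{q'(q+q')}\in\Bigl[0,\frac1{q'}\Bigr).$$
Hence $\floor{i\xi}=\floor{ip/q}$ and $\floor{(q+i')\xi}=p+\floor{i'p'/q'}$.
\end{proof}

The \emph{height list} of $\bx$ has the entry $s_1+\dots+s_j$ at position $j$, for $0\le j<q$. Since $s_0=1$, this entry is one less than the sum of the first $j+1$ letters. For $0<i<q$ we have $\floor{(q-i)p/q}=p-1-\floor{ip/q}$, so $s_{q-i}=s_i$ when $p$ is odd. Thus the height list $B$ of a vector with odd $p$ satisfies
\begin{equation}\label{e:sym}
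B(j)+B(q-1-j)=B(q-1)\qquad(0\le j<q).
\end{equation}

Let $d_1,\dots,d_{m+1}$ be positive integers, to be chosen in \S\ref{ss:choice}. Define
$$\bu_0=(0,1),\quad\bv_0=(1,0),\qquad \bv_i=d_i\bu_{i-1}+\bv_{i-1},\quad\bu_i=\bu_{i-1}+2\bv_i.$$
The first coordinate of $\bu_i$ is even and that of $\bv_i$ is odd. Denote the second coordinates by $U_i$ and $V_i$. Put $(p,N)=\bv_{m+1}$, so that $p/N=[0;d_1,2,d_2,2,\dots,2,d_{m+1}]$ and $\gcd(p,2N)=1$. Finally, set
$$S(j)=\sum_{i=1}^j(-1)^{\floor{ip/N}},\qquad \sigma_I=\sum_{i\in I}2V_i,\qquad\Sigma_i=\{\sigma_I:I\subseteq[i]\}.$$

\begin{lemma}\label{l:walk}
Let $0\le j<N$. Then:
\begin{enumerate}
\item[(i)] $S(j)\ge0$;
\item[(ii)] $S(j)=0$ if and only if $j\in\Sigma_m$;
\item[(iii)] if $S(j)=1$, then for some $I\subseteq[m]$ either $j=\sigma_I+U_l$ with $0\le l\le m$, or $j=\sigma_I-U_l$ with $0\le l<m$.
\end{enumerate}
Moreover, $\Sigma_m\subseteq\{0,\dots,N-1\}$.
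\end{lemma}

\begin{proof}
The pair $(\bu_0,\bv_0)$ satisfies the hypothesis of Lemma~\ref{l:concat}, and this hypothesis is preserved when one vector of a pair is added to the other. Applying that lemma repeatedly gives
$$\omega(\bv_i)=\omega(\bu_{i-1})^{d_i}\,\omega(\bv_{i-1}),\qquad
\omega(\bu_i)=\omega(\bu_{i-1})\,\omega(\bv_i)\,\overline{\omega(\bv_i)}.$$
In particular, the letters of each $\omega(\bu_i)$ sum to $1$. Let $A_i$ and $B_i$ be the height lists of $\bu_i$ and $\bv_i$. Then $A_0=(0)$, the list $B_0$ is empty, and
\begin{align}
B_i&=\bigl(A_{i-1},\ A_{i-1}+1,\ \dots,\ A_{i-1}+d_i-1,\ B_{i-1}+d_i\bigr),\label{e:B}\\
A_i&=\bigl(A_{i-1},\ B_i+1,\ B_i^{\mathrm{rev}}\bigr).\label{e:A}
\end{align}
Here constants are added entrywise, and $B_i^{\mathrm{rev}}$ is $B_i$ read backwards. To justify the last block, note that its entry number $j$ is $B_i(V_i-1)-B_i(j)$, and apply \eqref{e:sym}.

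Let $E_i=\{\sigma\pm U_l:\sigma\in\Sigma_i,\ 0\le l<i\}$. We show by induction that all entries of all lists are nonnegative, and that:
\begin{itemize}
\item the zeros of $A_i$ are exactly at $\Sigma_i$, and its ones are at positions in $E_i$;
\item for $i\ge1$, the zeros of $B_i$ are exactly at $\Sigma_{i-1}$, and its ones are at positions in $E_{i-1}\cup(U_{i-1}+\Sigma_{i-1})$, which is a subset of $E_i$.
\end{itemize}
The claim holds for $A_0$. In \eqref{e:B}, only the first block contains zeros, and only the first two blocks contain ones. The second block starts at position $U_{i-1}$ and is either $A_{i-1}+1$ or $B_{i-1}+1$. Its ones therefore lie in $U_{i-1}+\Sigma_{i-1}$. This gives the claim for $B_i$.

In \eqref{e:A}, the first block has zeros at $\Sigma_{i-1}$ and ones in $E_{i-1}$. The second block has no zeros, and has its ones at $U_{i-1}+\Sigma_{i-1}$. The third block is a copy of $B_i$, placed by the map $j\mapsto U_i-1-j$. Since $U_i-1=\sigma_{[i]}$, this map sends $\sigma_I$ to $\sigma_{[i]\setminus I}$. So it preserves $E_i$, and sends $\Sigma_{i-1}$ onto $\{\sigma_I:i\in I\subseteq[i]\}$. This gives the claim for $A_i$.

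The lemma is the claim for $B_{m+1}=(S(0),\dots,S(N-1))$.
\end{proof}

For example, $(d_1,d_2,d_3)=(1,2,4)$ gives $p/N=53/75$ and $\Sigma_2=\{0,2,14,16\}$. The walk begins $0,1,0,1,2,1,2,3,2,3,2,1,2,1,0,1,0$, and then stays positive for $j<75$.

\subsection{Choosing the continued fraction}\label{ss:choice}
We choose $d_1,\dots,d_m\in[M]$ one at a time, so that
\begin{equation}\label{e:cong}
-\tau\sigma_I\equiv w(I),\qquad-\tau U_l\equiv W_l-\tau\pmod M
\end{equation}
for all $I\subseteq[m]$ and $0\le l\le m$. The second congruence holds for $l=0$. If it holds for $l=i-1$, then $U_{i-1}$ is invertible modulo $M$. So is $2\tau$. Hence we can choose $d_i$ for which $V_i=d_iU_{i-1}+V_{i-1}$ satisfies $-2\tau V_i\equiv w_i$. Then $U_i=U_{i-1}+2V_i$ satisfies the second congruence for $l=i$. The first congruence follows by summing over $i\in I$.

The number $U_m$ is odd and coprime to $M$. So we can choose $d_{m+1}\in[2M]$ with
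\begin{equation}\label{e:N}
N=d_{m+1}U_m+V_m\equiv M\pmod{2M}.
\end{equation}
We have $p\le N\le(4M+3)^{m+1}$, and all these numbers are computed in polynomial time.

\subsection{The triangle construction}
Let $0<r<2N$ satisfy $rp\equiv1\pmod{2N}$. In particular $r$ is odd. Define
\begin{equation}\label{e:T}
T=T\Bigl(\frac MN,\frac r{2N},N\Bigr)=\conv\bigl\{(0,0),\ (-M,N),\ (r/2,N)\bigr\}.
\end{equation}
For $0\le j<2N$, put $\lambda_j=(2j+1)/(4N)$ and $F(j)=|T+\lambda_j\e|$. Each $\lambda_j$ is $\frac1{4N}$-generic. The function $|T+\lambda\e|$ has period $1$, and is constant between consecutive multiples of $\frac1{2N}$. By \eqref{e:usc},
\begin{equation}\label{e:minF}
\min_{\lambda\in\R}|T+\lambda\e|=\min_{0\le j<2N}F(j).
\end{equation}
Write $\res j\in\{0,\dots,2M-1\}$ for the residue of $j$ modulo $2M$.

\begin{lemma}\label{l:count}
For $0\le j<2N$ we have $2F(j)=2F(0)+\res j-S(j)$.
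\end{lemma}

\begin{proof}
By \eqref{e:rows},
$$F(j)=\sum_{y=0}^N\Bigl(\Bigl\lfloor\frac{j+ry}{2N}\Bigr\rfloor-\Bigl\lfloor\frac{j-2My}{2N}\Bigr\rfloor\Bigr).$$
Let $0<j<2N$, and compare this expression with the one for $F(j-1)$.

The first floor increases by one precisely when $y\equiv-pj\pmod{2N}$. Since $pj\not\equiv0$, such a $y\in\{0,\dots,N\}$ exists if and only if $pj\bmod 2N\ge N$, that is, if and only if $\floor{pj/N}$ is odd. It is then unique.

The second floor increases by one precisely when $2My\equiv j\pmod{2N}$. Recall that $M\mid N$. If $2M\nmid j$, there is no such $y$. If $2M\mid j$, then $y$ runs over a nonzero residue class modulo $N/M$, which has exactly $M$ elements in $\{0,\dots,N\}$.

Summing these increments, we get $F(j)-F(0)=\frac12\bigl(j-S(j)\bigr)-M\floor{j/(2M)}$.
\end{proof}

\subsection{Putting it all together}
Let $H=S(N-1)$ and $0\le j<N$. By \eqref{e:sym} we have $S(N-1-j)=H-S(j)$. Since $p$ is odd, shifting $i$ by $N$ negates $(-1)^{\floor{ip/N}}$, and so $S(N+j)=H-1-S(j)$. Put $k=F(0)-H/2$. Lemma~\ref{l:count} and \eqref{e:N} give
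\begin{align}
2F(N-1-j)&=2k+\res{M-1-j}+S(j),\label{e:F1}\\
2F(N+j)&=2k+\res{M+j}+S(j)+1.\label{e:F2}
\end{align}
Taking $j=0$ in \eqref{e:F1} shows that $k=F(N-1)-(M-1)/2$. So $k$ is an integer, and Barvinok's algorithm computes it in polynomial time.

By Lemma~\ref{l:walk}, all values of $F$ are at least $k$. The value $k$ is attained if and only if $\sigma_I\equiv M-1\pmod{2M}$ for some $I\subseteq[m]$. Both sides are even and $M$ is odd, so this says that $\sigma_I\equiv-1\pmod M$. By \eqref{e:cong}, it is equivalent to $w(I)\equiv\tau\pmod M$, and hence to $w(I)=\tau$. In view of \eqref{e:minF}, we have proved that
\begin{equation}\label{e:final}
\min_{\lambda\in\R}|T+\lambda\e|\le k\quad\Longleftrightarrow\quad w(I)=\tau\ \text{ for some } I\subseteq[m].
\end{equation}
This completes the proof of Theorem~\ref{t:main}. \hfill$\square$

\section{Proof of Theorem~\ref{t:free}}\label{s:free}

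We keep the triangle \eqref{e:T} and change only the threshold. The point is that the best vertical shift removes the top row and does nothing else. For $0\le j<2N$, let $G(j)$ be the number of integer points in rows $0,\dots,N-1$ of $T+\lambda_j\e$.

\begin{lemma}\label{l:free}
We have $\min_{\bx\in\R^2}|T+\bx|=\min_{0\le j<2N}G(j)$.
\end{lemma}

\begin{proof}
Shift $T+\lambda_j\e$ slightly downwards. Row $N$ becomes empty, and by \eqref{e:usc} no new integer point appears. This proves ``$\le$''.

Conversely, by periodicity we may take $\bx=(\lambda,-\eta)$ with $0\le\eta<1$. For $0\le y\le N-1$, row $y$ of $T+\bx$ is the interval
$$\Bigl[\lambda-\frac{M(y+\eta)}N,\ \lambda+\frac{r(y+\eta)}{2N}\Bigr],$$
which contains row $y$ of $T+\lambda\e$. Applying \eqref{e:usc} to the union of these $N$ rows of $T$, as in \eqref{e:minF}, we obtain $|T+\bx|\ge\min_jG(j)$.
\end{proof}

Row $N$ of $T+\lambda_j\e$ has $M+(r-1)/2$ integer points if $j<N$, and one more if $j\ge N$. Put $k'=k-M-(r-1)/2$. For $0\le j<N$, equations \eqref{e:F1} and \eqref{e:F2} become
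\begin{align}
2G(N-1-j)&=2k'+\res{M-1-j}+S(j),\label{e:G1}\\
2G(N+j)&=2k'+\res{M+j}+S(j)-1.\label{e:G2}
\end{align}
As before, \eqref{e:G1} yields a value $G\le k'$ if and only if the \textsc{Subset Sum} instance is solvable. It remains to show that $G(N+j)\le k'$ also implies solvability.

Suppose that $G(N+j)\le k'$. By \eqref{e:G2}, the integer $\res{M+j}+S(j)$ is odd and at most~$1$. Both summands are nonnegative. So either $S(j)=0$ and $j\equiv1\pmod M$, or $S(j)=1$ and $j\equiv0\pmod M$. Lemma~\ref{l:walk} and \eqref{e:cong} leave three cases, with all congruences modulo $M$.
\begin{enumerate}
\item $j=\sigma_I\equiv1$. Then $w(I)+\tau\equiv0$. This is impossible, since $0<w(I)+\tau<M$.
\item $j=\sigma_I-U_l\equiv0$ with $l<m$. Then $w(I)+\tau-W_l\equiv0$. This is also impossible, since $0<w(I)+\tau-W_l<M$ by \eqref{e:normal}.
\item $j=\sigma_I+U_l\equiv0$. Then $w(I)+W_l\equiv\tau$, and $M>2W_m+\tau$ forces $w(I)+W_l=\tau$. If $l\ge1$, then by \eqref{e:normal} the left side is $1$ or $2$ modulo $3$, whereas $3\mid\tau$. Hence $l=0$ and $w(I)=\tau$.
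\end{enumerate}
Thus $\min_{\bx}|T+\bx|\le k'$ if and only if the instance is solvable. Membership in \NP\ was shown in \S\ref{ss:setup}. \hfill$\square$

\section{Applications}

\subsection{From triangles to coins}
Both applications rest on the following lemma. It turns horizontal translates of a triangle into consecutive values of $f_{\al}$.

\begin{lemma}\label{l:coins}
Let $T=T(\mu,\nu,N)$. Let $a<b$ be coprime positive integers, and let $u$ be an integer with $ub\equiv-1\pmod a$. Put $c=\lceil\mu a\rceil\, b+\lceil\nu b\rceil\, a$ and $\al=(a,b,c)$. Then for every integer $0\le s<a$:
\begin{enumerate}
\item[(i)] $f_{\al}(cN+s)\ge|T+(su/a)\e|$;
\item[(ii)] if $\lambda$ is $\varepsilon$-generic and the distance from $su/a$ to $\lambda+\Z$ is at most $\varepsilon-(N+1)/a$, then $f_{\al}(cN+s)=|T+\lambda\e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu'=\lceil\mu a\rceil/a$ and $\nu'=\lceil\nu b\rceil/b$, so that $c=ab(\mu'+\nu')$. Consider a solution of $ax_1+bx_2+cx_3=cN+s$ in $\N^3$, and put $y=N-x_3$. Since $s<c$, we have $0\le y\le N$. The equation now reads $ax_1+bx_2=cy+s$. It has an integer solution $x_1$ exactly when
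$$x_2=a\mu'y-su+ax\qquad\text{for some } x\in\Z.$$
The conditions $x_2\ge0$ and $x_1\ge0$ become
\begin{equation}\label{e:coinrow}
\frac{su}a-\mu'y\ \le\ x\ \le\ \frac{su}a+\nu'y+\frac s{ab}.
\end{equation}
So $f_{\al}(cN+s)$ counts the integer pairs $(x,y)$ with $0\le y\le N$ that satisfy \eqref{e:coinrow}. The interval \eqref{e:coinrow} contains row $y$ of $T+(su/a)\e$, and extends it by less than $(N+1)/a$ at each end. This gives (i). In (ii), after an integer shift of $\lambda$, the endpoints in \eqref{e:coinrow} differ from those of row $y$ of $T+\lambda\e$ by less than $\varepsilon$. Hence the two intervals contain the same integers.
\end{proof}

\subsection{Proof of Theorems~\ref{t:frob} and~\ref{t:etp}}\label{ss:frob}
Adding one coin to a representation shows that $f_{\al}(t+\alpha_1)\ge f_{\al}(t)$. Similarly, let $\mathbf z$ be a vertex of $P$ and let $D\ge1$ be an integer with $D\mathbf z\in\Z^n$. Then $tP+D\mathbf z\subseteq(t+D)P$, so $f_P(t+D)\ge f_P(t)$. It therefore suffices to consider $t<t_0+\alpha_1$, respectively $t<t_0+D$. By Barvinok's algorithm, both problems are in \NP\ for fixed $n$.

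Apply Lemma~\ref{l:coins} to the triangle \eqref{e:T}, with
$$a=4N(N+1),\qquad b=a+1,\qquad u=-1.$$
By (i) and \eqref{e:minF}, we have $f_{\al}(cN+s)\ge\min_jF(j)$ for all $0\le s<a$. Given $0\le j<2N$, take $s=a-(2j+1)(N+1)$. Then $su/a=\lambda_j-1$, and (ii) with $\varepsilon=\frac1{4N}$ gives $f_{\al}(cN+s)=F(j)$. Therefore
$$\min_{t\ge cN}f_{\al}(t)=\min_{0\le s<a}f_{\al}(cN+s)=\min_{\lambda\in\R}|T+\lambda\e|.$$
By \eqref{e:final}, some $t\ge cN$ has $f_{\al}(t)<k+1$ if and only if the \textsc{Subset Sum} instance is solvable. For $n>3$, add $n-3$ coins larger than $cN+a$, which leaves the displayed identity intact. This proves Theorem~\ref{t:frob}.

Now let $\al$ consist of $n+1$ coins, and let $\Delta=\{\bx\in\R^{n+1}:\bx\ge0,\ \al\cdot\bx=1\}$. The Hermite normal form provides, in polynomial time, a vector $\bx_0\in\Z^{n+1}$ with $\al\cdot\bx_0=1$ and a basis of the lattice $\Z^{n+1}\cap\al^{\perp}$. In this basis, $Q=\Delta-\bx_0$ is a rational simplex in $\R^n$. Since $t\bx_0$ is integral,
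\begin{equation}\label{e:QA}
f_Q(t)=|t\Delta-t\bx_0|=f_{\al}(t)\qquad\text{for all } t\in\N.
\end{equation}
So Theorem~\ref{t:etp} follows from Theorem~\ref{t:frob}. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:fluct}}\label{ss:fluct}
By \eqref{e:QA}, it is enough to construct the coins. Throughout, ``const'' denotes an integer that does not depend on $t$ or $s$.

\smallskip\noindent
\emph{Step 1: a normal form for $h$.}
Let $D$ be a common denominator of all $\xi_i$ and $\theta_i$. For $x\in\frac1D\Z$ we have $-\floor x=\floor{-x+1-1/D}$, so we may assume that all $\gamma_i\ge1$. Put $\theta_i'=\theta_i+\frac1{2D}$. Choose a multiple $J$ of $D$ with $J>4DR\max_i|\theta_i'|$, and a power of two $Z>4D(J+R)$. Choose odd integers $\rho_i$ with $|\rho_i-Z(\xi_i+\theta_i'/J)|\le1$. For $0\le t<R$ and $s=J+t$ we have $0<s<Z$, and
$$\Bigl|\frac{\rho_is}Z-(\xi_iJ+\xi_it+\theta_i')\Bigr|\le\frac sZ+\frac{t\,|\theta_i'|}J<\frac1{2D}.$$
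Here $\xi_iJ$ is an integer and $\xi_it+\theta_i'$ is an odd multiple of $\frac1{2D}$. It follows that $\floor{\rho_is/Z}=\xi_iJ+\floor{\xi_it+\theta_i}$.

Let $L=\ell+2$. Add two terms $\rho_0=1$ and $\rho_{L-1}=-1$, with positive integer coefficients $\gamma_0,\gamma_{L-1}$ chosen so that $\sum_{i=0}^{L-1}\gamma_i\rho_i=1$. Since $\floor{\pm s/Z}$ is constant for $0<s<Z$, we get
\begin{equation}\label{e:hnormal}
\sum_{i=0}^{L-1}\gamma_i\floor{\rho_is/Z}=h(t)+\mathrm{const}\qquad(s=J+t,\ 0\le t<R).
\end{equation}

\smallskip\noindent
\emph{Step 2: the triangle.}
We construct $\nu=[0;d_1,\dots,d_L]$ with convergents $p_i/q_i$. Thus $q_{-1}=0$, $q_0=1$ and $q_{i+1}=d_{i+1}q_i+q_{i-1}$. Put $\rho_L=1$. For $i=0,\dots,L-1$, choose
$$LZ\gamma_i<d_{i+1}\le LZ\gamma_i+Z\qquad\text{so that}\qquad q_{i+1}\equiv\rho_{i+1}\pmod Z.$$
This is possible because $q_i\equiv\rho_i$ is odd. The standard bound $|q_i\nu-p_i|\le1/q_{i+1}$ gives
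\begin{equation}\label{e:err}
\sum_{l=i}^{L-1}\gamma_l\,|q_l\nu-p_l|<\sum_{l=i}^{L-1}\frac1{LZq_l}\le\frac1{Zq_i}.
\end{equation}
Let $N=\sum_{i=0}^{L-1}\gamma_iq_i$, so that $N\equiv1\pmod Z$. Let $T=T(1/N,\nu,N)$.

Fix an integer $0<s<Z$. Cut $\{1,\dots,N\}$ into consecutive blocks: first $\gamma_{L-1}$ blocks of length $q_{L-1}$, then $\gamma_{L-2}$ blocks of length $q_{L-2}$, and so on. A block of length $q_i$ consists of the numbers $y=y_0+y'$ with $1\le y'\le q_i$, where
$$y_0=\sum_{i<l<L}\gamma_lq_l+gq_i,\qquad 0\le g<\gamma_i.$$
Put $x_0=\sum_{i<l<L}\gamma_lp_l+gp_i$. Since $g+y'/q_i\le\gamma_i$, inequality \eqref{e:err} yields
$$\Bigl|\nu y-x_0-\frac{p_iy'}{q_i}\Bigr|<\frac1{Zq_i}.$$
The number $s/Z+p_iy'/q_i$ is a multiple of $1/(Zq_i)$, and is not an integer because $Z\nmid sq_i$. Hence $s/Z+\nu y\notin\Z$, and
$$\floor{s/Z+\nu y}=x_0+\floor{s/Z+p_iy'/q_i}.$$
Also $s/Z-y/N\notin\Z$ for every integer $y$, because $Z\nmid sN$. So $s/Z$ is $\varepsilon$-generic for $T$, with $\varepsilon=1/(ZNq_L)$.

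By Hermite's identity, for coprime $p,q$ with $q\ge1$ the sum $\sum_{y=1}^q\floor{\lambda+py/q}$ differs from $\floor{q\lambda}$ by a constant. In \eqref{e:rows}, apply this to each block of the right edge, and to the whole left edge. Row $0$ has no integer points, and we obtain
$$|T+(s/Z)\e|=\sum_{i=0}^{L-1}\gamma_i\floor{q_is/Z}-\floor{Ns/Z}+\mathrm{const}.$$
Write $q_i=\rho_i+Z\kappa_i$ with $\kappa_i\in\Z$. Then $N=1+Z\sum_i\gamma_i\kappa_i$, so the terms $\gamma_i\kappa_is$ cancel:
\begin{equation}\label{e:Tnormal}
|T+(s/Z)\e|=\sum_{i=0}^{L-1}\gamma_i\floor{\rho_is/Z}+\mathrm{const}\qquad(0<s<Z).
\end{equation}

\smallskip\noindent
\emph{Step 3: the coins.}
Put $u=(N+2)Nq_L$, $a=Zu+1$ and $b=a+Z$. Then $\gcd(a,b)=1$, $ub\equiv-1\pmod a$ and $a>(N+2)/\varepsilon$. For $0<s<Z$ we have
$$\Bigl|\frac{su}a-\frac sZ\Bigr|=\frac s{Za}<\frac1a<\varepsilon-\frac{N+1}a.$$
Lemma~\ref{l:coins}(ii) gives $f_{\al}(cN+s)=|T+(s/Z)\e|$. By \eqref{e:hnormal} and \eqref{e:Tnormal}, the theorem holds with $t_0=cN+J$ and $K=f_{\al}(t_0)-h(0)$. All numbers above have polynomial size, and $K$ is found by Barvinok's algorithm. \hfill$\square$

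\section{Integer polytopes}\label{s:int}

We now trade the denominator $2$ for one extra dimension.

\begin{proof}[Proof of Theorem~\ref{t:int}]
Membership in \NP\ was shown in \S\ref{ss:setup}. For \textsc{Polytope Translation}, take $M,N,r$ and $T$ as in \eqref{e:T}, and let
$$\Delta=\conv\bigl\{(0,0,0),\ (-M,N,0),\ (r,N,1),\ (0,N,-1)\bigr\}.$$
The section of $\Delta$ at height $0$ is $T$, and the sections at heights $\pm1$ are single integer points. Hence $|\Delta+\lambda\e|=|T+\lambda\e|$ for all $\lambda\notin\Z$. By \eqref{e:usc}, both functions attain their minima at such~$\lambda$. For $n>3$, repeatedly take a pyramid with an integer apex at height $1$. This does not change the count for $\lambda\notin\Z$.

For \textsc{Free Translation}, let $P\subset\R^n$ be a simplex with vertices in $\frac12\Z^n$, one of which is the origin. Define the integer simplex
$$\widehat P=\conv\bigl(\{0\}\cup(2P\times\{2\})\bigr)\subset\R^{n+1}.$$
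Its section at height $\eta\in[0,2]$ is $\eta P$, which contains $P$ when $\eta\ge1$. So every translate of $\widehat P$ contains a translate of $P$ in a hyperplane at integer height. Conversely, by \eqref{e:usc} the function $|P+\bx|$ has a minimizer $\bx\notin\Z^n$. Shift $\widehat P+(\bx,0)$ slightly downwards. The section at height $2$ disappears, and by \eqref{e:usc} at most $|P+\bx|$ integer points remain. Thus $P$ and $\widehat P$ have the same minimum over all translations. Starting from $P=T$ and iterating, we deduce the claim from Section~\ref{s:free}.
\end{proof}

For integer polygons with a fixed number of vertices, \textsc{Polytope Translation} is in \PT\ by \cite[Prop.~5.3]{NP}. The unrestricted problem behaves in the same way.

\begin{prop}
\textsc{Free Translation} is in \PT\ for integer polygons with a fixed number of vertices.
\end{prop}

\begin{proof}
Let the edges of the polygon $Q$ have primitive outer normals $\ba_i$ and lattice lengths~$g_i$. The lines $\ba_i\cdot\bx\in\Z$ cut the plane into open cells. The count $|Q+\bx|$ is constant on each cell, and by \eqref{e:usc} its minimum is attained in a cell. When $\bx$ crosses a side of a cell so that $\floor{\ba_i\cdot\bx}$ increases, exactly $g_i$ integer points enter through the $i$-th edge. So on the union of the cells we have $|Q+\bx|=C+\sum_ig_i\floor{\ba_i\cdot\bx}$, where $C$ is found from a single count.

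Let $D$ be the product of the nonzero numbers $|\det(\ba_i,\ba_j)|$. Each cell contains the centroid of three of its vertices, which lies in $\frac1{3D}\Z^2$. It remains to minimize $\sum_ig_iz_i$ over $z_i\in\Z$ and $\bx\in\frac1{3D}\Z^2\cap[0,1]^2$, subject to $z_i<\ba_i\cdot\bx<z_i+1$. This is an integer program with a fixed number of variables, so Lenstra's algorithm~\cite{L} applies.
\end{proof}

\section{Final remarks and open problems}

\subsection{}
Theorem~\ref{t:main} concerns the exact minimum, and this is unavoidable: Eisenbrand and H\"ahnle~\cite{EH} gave a polynomial time approximation scheme for translating polygons along a line. The binary encoding is also essential. If a triangle is given in unary, one can list all values of $\lambda\in[0,1]$ at which $|T+\lambda\e|$ may change.

\subsection{}
The numbers $\sigma_I$ are distinct, since $2V_i>\sigma_{[i-1]}$. So \eqref{e:F1} and \eqref{e:F2} show that the set $\{\lambda\in[0,1]:|T+\lambda\e|\le k\}$ has measure $\frac1{2N}$ times the number of solutions of the \textsc{Subset Sum} instance. Computing this measure is therefore $\#\PT$-hard for half-integer triangles.

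\subsection{}
Theorem~\ref{t:main} covers triangles with vertices in $\frac1D\Z^2$ for every even $D$. We expect the same hardness for every fixed odd $D\ge3$, but have not proved it. One would need an analogue of Lemma~\ref{l:walk} for walks with steps $D-1$ and $-1$.

\subsection{}
Theorem~\ref{t:fluct} treats only sums of single floor functions, whereas \cite[Thm.~1.5]{NP} allows products. Can every sum of products of $d$ floor functions be realized in polynomial time, on an interval given in binary, in a dimension that depends only on~$d$?

\end{document}
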